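\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
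\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Smooth functions at infinity and the vanishing of higher smooth duals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a $p$-adic reductive group of semisimple rank $r$. In natural characteristic, we show that the higher smooth duals of every representation of type $FP_r$ vanish above the dimension of the flag variety. This was known for compactly induced representations. It follows from our determination of the injective dimension of the space of smooth functions on $G$. We also express the duals in the highest degrees in terms of derived Jacquet modules.
\end{abstract}

\section{Introduction}

Let $G=\mathbf{G}(\F)$, where $\mathbf{G}$ is a connected reductive group over a finite extension $\F/\Q_p$, and let $k$ be a field of characteristic $p$. The smooth dual is not an exact functor on the category $\Mod_k(G)$ of smooth representations. Its derived functors
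$$
S^i(V)=\underline{\Ext}^i(V,k)
$$
were introduced by Kohlhaase \cite{Koh} (see also \cite{SS1}). They vanish for $i>d:=\dim_{\Q_p}(G)$. For an admissible $V\neq 0$, the largest $i$ with $S^i(V)\neq 0$ is the Gelfand--Kirillov dimension of $V$. The basic question is for which $V$ the duals already vanish above
$$
i_0:=\dim_{\Q_p}(G/P_{\min}),
$$
where $P_{\min}$ is a minimal parabolic subgroup.

The general results so far concern compact inductions. Kohlhaase proved the vanishing above $i_0$ for the compact induction of a weight of $\mathrm{GL}_2(\Q_p)$. Sorensen \cite{Sor} extended it to compact inductions from hyperspecial subgroups of unramified groups. Schneider and Sorensen \cite{SS2} treated $\ind_{K_m}^G(k)$ for suitable congruence subgroups $K_m$ of any $G$, and showed that $i_0$ is sharp there.

These results deteriorate when one passes to other representations. If $V$ has a resolution of length $\ell$ by finite sums of such compact inductions, then dimension shifting only gives $S^i(V)=0$ for $i>i_0+\ell$, as noted in the introduction of \cite{Sor}. Even for the supersingular representations of $\mathrm{GL}_2(\Q_p)$, where $\ell=1$, removing the extra degree took a separate computation in \cite{Koh}.

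We show that there is no loss at all. Let $r$ be the semisimple $\F$-rank of $\mathbf{G}$. A representation is of \emph{type $FP_r$} if it has a left resolution whose terms in degrees $0,\ldots,r$ are finite sums of finitely generated compact inductions (Definition \ref{FP}).

\begin{theorem}\label{intromain}
If $V$ in $\Mod_k(G)$ is of type $FP_r$, then $S^i(V)=0$ for all $i>i_0$.
\end{theorem}

For groups of semisimple rank one, such as $\mathrm{GL}_2(\F)$, this covers every finitely presented representation. There is no admissibility assumption and no restriction on $p$ or $\F$.

The reason behind the theorem is a property of one representation. Let $\cC^\infty(G,k)$ be the space of functions $G\rightarrow k$ which are bi-invariant under some compact open subgroup. In \cite{SS2} it is shown to represent smooth duality on the compact objects of the derived category. The next result involves no finiteness condition.

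\begin{theorem}\label{introdim}
Under right translations, $\cC^\infty(G,k)$ has injective dimension exactly $i_0$ in $\Mod_k(G)$.
\end{theorem}

For the proof we filter $\cC^\infty(G,k)$ according to the directions in which the support of a function is unbounded. Each graded piece is a sum of representations which are parabolically induced, on both sides, from a space of germs at infinity of functions on a Levi subgroup $M$. These germs are injective along the center of $M$. As a result the piece attached to $P=MN$ has injective dimension at most $\dim_{\Q_p}(N)$ plus the semisimple rank of $M$, and this sum never exceeds $i_0$.

The same filtration computes the duals. In Theorem \ref{spectral} we obtain a spectral sequence of parabolically induced representations converging to $S^*(V)$. In high degrees only one of its terms is nonzero. Write $P_{\min}=ZN_{\min}$, and let $H_i(N_{\min},-)$ denote Heyer's derived Jacquet modules \cite{Hey}. Let $\cG_\emptyset$ be the space of germs of smooth functions on $Z$ deep in the positive Weyl chamber. If $r>0$, let $c\geq[\F:\Q_p]$ be the least $\Q_p$-dimension of a simple root group.

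\begin{theorem}\label{introtop}
Suppose $r>0$ and $V$ is of type $FP_r$. For all $i\geq i_0-c+2$ there is a natural isomorphism of $G$-representations
$$
S^i(V)\simeq \Ind_{\bar P_{\min}}^G \Hom_Z\big(H_i(N_{\min},V),\cG_\emptyset\big).
$$
In this range $S^i(V)=0$ if and only if $H_i(N_{\min},V)=0$.
\end{theorem}

In rank one this describes $S^i(V)$ for all $i\geq 2$. For $\F\neq\Q_p$ it describes $S^{i_0}(V)$ for every $G$ with $r>0$. As a special case we identify, in the same range, the representations $R^i\Ind_{K_m}^G(k)$ whose non-vanishing was proved in \cite{SS2}. See Corollary \ref{explicit}.

Some finiteness is needed in Theorem \ref{intromain}, since the space of compactly supported smooth functions on $G$ has $S^d\neq 0$. The theorem does not decide whether the bound $i_0$ holds for all irreducible admissible representations. Indeed, by Schraen \cite{Schr} and Wu \cite{Wu}, the supersingular representations of $\mathrm{GL}_2(\F)$ are not finitely presented when $\F\neq\Q_p$.

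With complex coefficients, the study of functions on $G$ through their asymptotics goes back to Casselman and Bernstein. It is developed geometrically, and related to duality, in \cite{BK} and \cite{BBK}. Our filtration is modeled on that circle of ideas. The use of the building to bound homological dimensions is classical, see \cite{SSt}. The inputs specific to characteristic $p$ are the theorems of \cite{SS2} and \cite{Hey} recalled in Section \ref{background}.

\section{Higher smooth duals as extension groups}

\subsection{Notation and recollections}\label{background}

All dimensions of groups are taken over $\Q_p$. We fix a uniformizer $\pi$ of $\F$ and normalize the valuation by $\val(\pi)=1$.

For a locally profinite group $H$ we write $\Hom_H$ and $\Ext_H^i$ for the groups formed in $\Mod_k(H)$. Restriction to an open subgroup preserves injective objects, and so does smooth induction $\Ind$ from a closed subgroup, because both have exact left adjoints. Induced representations consist of functions satisfying $\Psi(hg)=h\Psi(g)$, with the action by right translations. Induction from a parabolic subgroup, or from an open subgroup of finite index, is exact.

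Fix a maximal split torus $S\subset G$ with centralizer $Z$, and let $\Delta$ be the set of simple roots of $P_{\min}=ZN_{\min}$. Thus $r=|\Delta|$. A subset $J\subset\Delta$ determines a standard parabolic subgroup $P_J=M_JN_J$ and its opposite $\bar P_J=M_J\bar N_J$. We have $M_\emptyset=Z$ and $M_\Delta=G$. The group $N_{\min}\cap M_J$ contains the root groups of all $\alpha\in J$. Hence, for $J\neq\emptyset$,
\begin{equation}\label{count}
\dim N_J+|J|\leq i_0-(c-1)|J|\leq i_0 .
\end{equation}
For $J=\emptyset$ the left-hand side equals $i_0$.

Let $M=M_J$. We let $A$ be the maximal split torus in the center of $M$, and put
$$
L=\{\lambda(\pi):\lambda\in X_*(A)\}.
$$
Let $M^1$ be the intersection of the kernels of the $\val\circ\chi$, where $\chi$ runs over the rational characters of $M$. Then $M':=M^1\times L$ is an open normal subgroup of finite index in $M$.

Let $X_M$ be the barycentric subdivision of the reduced building of $M$. It is a contractible simplicial complex of dimension $|J|$, and the stabilizer of a simplex fixes it pointwise. The stabilizer in $M'$ has the form $H\times L$ with $H\subset M^1$ compact open, and it has finite index in the stabilizer in $M$.

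We abbreviate $\cC=\cC^\infty(G,k)$. It is a smooth $G\times G$-representation via
$$
((g_1,g_2)f)(g)=f(g_1^{-1}gg_2).
$$
Whenever we apply $\Hom_G(V,-)$ or $\Ext^i_G(V,-)$ to a representation of a product of two groups, we use the action of the second factor. The first factor then acts on the result. The same convention applies to Levi subgroups.

Following \cite{SS2}, put $\underline{\Ind}(W)=\bigcup_U\Ind_U^G(W)$ for $W$ in $\Mod_k(G)$, the union being over compact open subgroups. This is a smooth $G\times G$-representation, and $\underline{\Ind}(k)=\cC$. We use the following results.

\begin{itemize}
\item[(A)] If $V$ is finitely generated, there is a natural $G$-equivariant isomorphism
$$
\underline{\Hom}(V,W)\simeq\Hom_G(V,\underline{\Ind}(W)).
$$
Here $\underline{\Hom}$ denotes the smooth linear maps. See \cite[Lem.~6.4]{SS2}.
\item[(B)] If $k\rightarrow I^\bullet$ is an injective resolution in $\Mod_k(G)$, then $\cC\rightarrow\underline{\Ind}(I^\bullet)$ is a resolution. This is \cite[Thm.~1.3]{SS2}.
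\item[(C)] For suitable principal congruence subgroups $K_m$ one has $S^{i_0}(\ind_{K_m}^G(k))\neq 0$. Moreover $S^i(\ind_U^G(k))\simeq R^i\Ind_U^G(k)$ for all compact open $U$. See \cite[Thm.~1.2, Cor.~3.3]{SS2}.
\item[(D)] Let $P=MN$ be a parabolic subgroup. Derived parabolic induction has a left adjoint $\mathrm{L}(N,-)$. For $V$ in $\Mod_k(G)$ the representations $H_j(N,V):=h^{-j}(\mathrm{L}(N,V))$ vanish unless $0\leq j\leq\dim N$. For $W$ in $\Mod_k(M)$ there is a functorial spectral sequence
$$
E_2^{a,j}=\Ext_M^a(H_j(N,V),W)\Longrightarrow\Ext_G^{a+j}(V,\Ind_P^G(W)).
$$
See \cite[Sects.~3 and 4]{Hey}.
\end{itemize}

\subsection{Unions of injective representations}

\begin{lemma}\label{building}
Let $M=M_J$, let $\Gamma$ be $M$ or $M'$, and let $W$ be in $\Mod_k(\Gamma)$. Suppose $W$ is injective over the stabilizer $\Gamma_\sigma$ of every simplex $\sigma$ of $X_M$. Then $W$ has injective dimension at most $|J|$.
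\end{lemma}

\begin{proof}
Let $V$ be in $\Mod_k(\Gamma)$. Tensoring $V$ with the chain complex of $X_M$ gives a left resolution of $V$ of length $|J|$. Its terms are direct sums of representations $\ind_{\Gamma_\sigma}^\Gamma(V)$. For $i>0$ we have
$$
\Ext^i_\Gamma(\ind_{\Gamma_\sigma}^\Gamma(V),W)=\Ext^i_{\Gamma_\sigma}(V,W)=0.
$$
Dimension shifting gives $\Ext_\Gamma^i(V,W)=0$ for $i>|J|$.
\end{proof}

\begin{definition}\label{FP}
A smooth representation $V$ of $G$ is of type $FP_n$ if there is an exact sequence
$$
C_n\longrightarrow\cdots\longrightarrow C_0\longrightarrow V\longrightarrow 0
$$
in which each $C_j$ is a finite direct sum of representations $\ind_H^G(\tau)$. Here $H$ is an open subgroup which is compact modulo the center of $G$, and $\tau$ is a finitely generated smooth $H$-representation.
\end{definition}

Thus $FP_0$ means finitely generated and $FP_1$ means finitely presented.

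\begin{lemma}\label{acyclic}
Let $V$ be of type $FP_r$, and let $W$ in $\Mod_k(G)$ be a directed union of injective subrepresentations. Then $\Ext_G^b(V,W)=0$ for all $b>0$.
\end{lemma}

\begin{proof}
Let $G_\sigma$ be the stabilizer of a simplex of $X_G$. It contains a subgroup $H\times L$ of finite index with $H$ compact. A finitely generated smooth $G_\sigma$-representation is therefore a finitely generated module over the noetherian ring $k[L]$. So $\Mod_k(G_\sigma)$ is locally noetherian, and directed unions of injective objects are injective in it \cite[Ch.~II]{Gab}. Hence $W$ is injective over $G_\sigma$. By Lemma \ref{building} this settles the case $b>r$.

An open subgroup which is compact modulo the center has a fixed point on $X_G$, so it lies in some $G_\sigma$. It follows that $\Ext^i_G(C_j,W)=0$ for $i>0$, with $C_j$ as in Definition \ref{FP}. For $1\leq b\leq r$ let $V_b$ be the image of $C_b$ in $C_{b-1}$. By dimension shifting,
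$$
\Ext^b_G(V,W)=\operatorname{coker}\big(\Hom_G(C_{b-1},W)\longrightarrow\Hom_G(V_b,W)\big).
$$
As $V_b$ is finitely generated, any map $V_b\rightarrow W$ lands in an injective subrepresentation. It therefore extends to $C_{b-1}$.
\end{proof}

\begin{proposition}\label{represent}
For $V$ of type $FP_r$ there are natural $G$-equivariant isomorphisms
$$
S^i(V)\simeq\Ext_G^i(V,\cC).
$$
\end{proposition}

\begin{proof}
Let $k\rightarrow I^\bullet$ be an injective resolution. By (A),
$$
S^i(V)=h^i(\underline{\Hom}(V,I^\bullet))\simeq h^i(\Hom_G(V,\underline{\Ind}(I^\bullet))).
$$
Each $\underline{\Ind}(I^j)$ is the directed union of the injective representations $\Ind_U^G(I^j)$. By (B) and Lemma \ref{acyclic}, the complex $\underline{\Ind}(I^\bullet)$ is a $\Hom_G(V,-)$-acyclic resolution of $\cC$. It is a resolution by $G\times G$-representations, which gives the equivariance.
\end{proof}

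\section{Smooth functions at infinity}

\subsection{A filtration by supports}

Let $K$ be the parahoric subgroup of a special vertex in the apartment of $S$. For a root $\alpha$, let $\ell_\alpha:Z\rightarrow\mathbb{R}$ be the unique continuous homomorphism extending $\val\circ\alpha$ on $S$. Conjugation by $z\in Z$ raises the Bruhat--Tits filtration of the root group of $\alpha$ by $\ell_\alpha(z)$. Let $Z^+$ be the set of $z$ with $\ell_\alpha(z)\geq 0$ for all $\alpha\in\Delta$. We have the Iwasawa decompositions $G=P_{\min}K=\bar P_{\min}K$ and the Cartan decomposition
$$
G=\bigsqcup_{z\in Z^+/(Z\cap K)}KzK,
$$
see \cite[Sects.~5.2, 5.3]{KP}. For $g\in KzK$ with $z\in Z^+$ we put $\ell^G_\alpha(g)=\ell_\alpha(z)$.

The same applies to $M=M_J$ and its special parahoric subgroup $K_M=K\cap M$ (see \cite[Lem.~4.1.1]{HR}). Any $m\in M$ lies in $K_MzK_M$ for some $z\in Z$ with $\ell_\alpha(z)\geq0$ for all $\alpha\in J$. We put $\ell_\alpha^M(m)=\ell_\alpha(z)$ for \emph{all} $\alpha\in\Delta$. We need two standard properties of these functions.

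\begin{itemize}
\item[(i)] For compact $\Omega\subset M$, the difference $\ell^M_\alpha(\omega m\omega')-\ell^M_\alpha(m)$ is bounded uniformly in $m\in M$ and $\omega,\omega'\in\Omega$. This is the Lipschitz property of the vector-valued distance on the extended building of $M$ (cf.\ \cite[Prop.~5.1]{Ben}).
\item[(ii)] A subset of $M$ lies in $\Omega A$ for some compact $\Omega$ if and only if the $\ell_\alpha^M$ with $\alpha\in J$ are bounded on it. Indeed $(\ell_\alpha)_{\alpha\in J}$ has discrete image on $Z$, and its kernel contains $A(Z\cap K)$ with finite index.
\end{itemize}

For $J\subset\Delta$ and $R\geq 0$ let
$$
G_{J,R}=\{g\in G:\ell^G_\beta(g)\geq R\ \text{ for all }\beta\in\Delta\setminus J\}.
$$

\begin{definition}
Let $\cI_J\subset\cC$ be the space of functions on whose support $\ell_\alpha^G$ is bounded for every $\alpha\in J$. Let $\cI_J^0\subset\cI_J$ be the subspace of functions vanishing on $G_{J,R}$ for some $R$. We put
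$$
\cC_J=\cI_J/\cI_J^0\qquad\text{and}\qquad\Fil^a=\sum_{|J|=a}\cI_J .
$$
\end{definition}

By (i) these are all $G\times G$-representations, and $\cC=\Fil^0\supset\Fil^1\supset\cdots\supset\Fil^{r+1}=0$.

\begin{lemma}\label{graded}
$\Fil^a/\Fil^{a+1}\simeq\bigoplus_{|J|=a}\cC_J$.
\end{lemma}

\begin{proof}
The complement of $G_{J,R}$ is a finite disjoint union of $K$-bi-invariant sets, on each of which some $\ell_\beta^G$ with $\beta\notin J$ is bounded. Cutting functions along these sets shows that $\cI_J^0\subset\Fil^{|J|+1}$. So summation gives a surjection from $\bigoplus_{|J|=a}\cC_J$ onto $\Fil^a/\Fil^{a+1}$.

Suppose $f_J\in\cI_J$ are such that $\sum_{|J|=a}f_J\in\Fil^{a+1}$, and fix $J$. Any $J'\neq J$ with $|J'|\geq a$ contains a root outside $J$. Every element of such an $\cI_{J'}$ vanishes on $G_{J,R}$ for large $R$. Hence so does $f_J$, which proves injectivity.
\end{proof}

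\subsection{Germs on Levi subgroups}

For the rest of this section we fix $J$ and drop it from $P_J$, $M_J$ and $N_J$. For $R\geq0$, call $m\in M$ \emph{$R$-deep} if $\ell^M_\beta(m)\geq R$ for all $\beta\in\Delta\setminus J$. Such an $m$ lies in $K_MzK_M$ with $z\in Z^+$. In particular $\ell_\alpha^M(m)=\ell_\alpha^G(m)$ for all $\alpha\in\Delta$. Moreover $\ell_\gamma(z)\geq R$ for every root $\gamma$ in $N$, which gives:

\begin{itemize}
\item[(iii)] Let $\Omega_N\subset N$ and $\Omega_{\bar N}\subset\bar N$ be compact, and let $U\subset G$ be an open subgroup. If $R$ is large, then $m\Omega_Nm^{-1}\subset U$ and $m^{-1}\Omega_{\bar N}m\subset U$ for all $R$-deep $m$.
\end{itemize}

\begin{definition}
Two functions in $\cC^\infty(M,k)$ have the same germ if they agree on all $R$-deep elements for some $R$. We let $\cG_J$ be the space of germs of those functions in $\cC^\infty(M,k)$ whose support is compact modulo $A$.
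\end{definition}

By (i) this is a smooth $M\times M$-representation. We inflate it to $\bar P\times P$.

\begin{lemma}\label{asymp}
Sending $f$ to the germ of $f|_M$ defines a $\bar P\times P$-equivariant map $\cI_J\rightarrow\cG_J$.
\end{lemma}

\begin{proof}
Multiplying $f|_M$ by the characteristic function of the $0$-deep elements does not change its germ. By (ii) the product has compact support modulo $A$. So the map is defined, and it is clearly $M\times M$-equivariant. Let $f$ be bi-invariant under $U$, and let $n\in N$ and $\bar n\in\bar N$. By (iii), for all sufficiently deep $m$,
$$
f(mn)=f((mnm^{-1})m)=f(m)\qquad\text{and}\qquad f(\bar nm)=f(m(m^{-1}\bar nm))=f(m).
$$
Hence translating $f$ by $\bar N\times N$ does not change the germ.
\end{proof}

To invert this construction we must control the ambiguity in the Cartan decomposition.

\begin{lemma}\label{stabilizer}
Let $\Omega\subset M$ be compact and let $U\subset K$ be an open subgroup. If $R$ is large, then
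$$
K\cap m^{-1}Km\subset(U\cap\bar N)(K\cap P)
$$
for all $R$-deep $m\in\Omega A$.
\end{lemma}

\begin{proof}
The right-hand side is an open neighborhood $\mathcal{O}$ of $K\cap P$ in $K$, because $\bar N\times P\rightarrow G$ is an open embedding. If the claim fails, there are $j$-deep elements $m_j=\omega_ja_j\in\Omega A$ and elements $\kappa_j\in K\setminus\mathcal{O}$ with $m_j\kappa_jm_j^{-1}\in K$. We may assume that $\kappa_j$ converges to some $\kappa\in K\setminus\mathcal{O}$. The elements $a_j\kappa_ja_j^{-1}$ stay in a compact set. By (i) we have $\val\beta(a_j)\rightarrow\infty$ for all $\beta\notin J$.

Decompose $\Lie(G)=\bigoplus_\chi\mathfrak{g}_\chi$ under $A$. The block of $\Ad(a_j\kappa_ja_j^{-1})$ from $\mathfrak{g}_\chi$ to $\mathfrak{g}_{\chi'}$ is $\chi'(a_j)\chi(a_j)^{-1}$ times the corresponding block of $\Ad(\kappa_j)$. If $\mathfrak{g}_\chi\subset\Lie(P)$ and $\mathfrak{g}_{\chi'}\subset\Lie(\bar N)$, the valuation of this scalar tends to $-\infty$. So this block of $\Ad(\kappa_j)$ tends to zero. Thus $\kappa$ normalizes $\Lie(P)$, which means $\kappa\in P$. This contradicts $\kappa\notin\mathcal{O}$.
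\end{proof}

\begin{proposition}\label{induced}
There is an isomorphism of $G\times G$-representations
$$
\cC_J\iso\Ind_{\bar P\times P}^{G\times G}(\cG_J).
$$
\end{proposition}

\begin{proof}
By Frobenius reciprocity, Lemma \ref{asymp} gives an equivariant map $\Theta$ from $\cI_J$ to the right-hand side. Explicitly, $\Theta(f)(g_1,g_2)$ is the germ of $m\mapsto f(g_1^{-1}mg_2)$.

\medskip
\noindent\emph{The kernel.} By the Iwasawa decomposition, $\Theta(f)=0$ if and only if $\Theta(f)$ vanishes on $K\times K$. Since $f$ has only finitely many $K\times K$-translates, this says that there is an $R$ such that $f$ vanishes on $KmK$ for all $R$-deep $m$. The union of these double cosets is $G_{J,R}$. Hence $\ker\Theta=\cI_J^0$.

\medskip
\noindent\emph{Surjectivity.} Let $\Psi$ be an element of the induced representation. Choose an open normal subgroup $U\subset K$ such that $U\times U$ fixes $\Psi$. For $k_1,k_2\in K$ choose a function $\varphi_{k_1,k_2}$ on $M$ representing $\Psi(k_1,k_2)$, with compact support modulo $A$, and depending only on $k_1U$ and $k_2U$. These finitely many functions are supported in $\Omega A$ for one compact set $\Omega=K_M\Omega K_M$.

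Let $\bar q\in K\cap\bar P$ and $q\in K\cap P$ have images $\mu_1$ and $\mu_2$ in $M$. The transformation property of $\Psi$ says that
\begin{equation}\label{transform}
\varphi_{\bar qk_1,qk_2}(m)=\varphi_{k_1,k_2}(\mu_1^{-1}m\mu_2)
\end{equation}
for all sufficiently deep $m$. The $\mu_i$ range over compact groups, so only finitely many functions of $m$ occur on either side. We may therefore fix $R$ so large that:
\begin{itemize}
\item \eqref{transform} holds for all $\bar q,q,k_1,k_2$ and all $R$-deep $m$;
\item Lemma \ref{stabilizer} applies to $\Omega$ and $U$;
\item $mnm^{-1}\in U$ whenever $m$ is $R$-deep and $\mu n\in K\cap P$ with $\mu\in M$, $n\in N$.
\end{itemize}
Let $\Sigma$ be the set of $R$-deep elements of $Z^+\cap\Omega A$. It is stable under $Z\cap K$. Define $f$ to be zero outside $K\Sigma K$, and put
$$
f(k_1^{-1}zk_2)=\varphi_{k_1,k_2}(z)\qquad\text{for }z\in\Sigma\text{ and }k_1,k_2\in K.
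$$

We check that $f$ is well-defined. Suppose $k_1^{-1}zk_2=k_1'^{-1}z'k_2'$ and put $\kappa_i=k_i'k_i^{-1}$. Then $\kappa_1=z'\kappa_2z^{-1}$, and $z'z^{-1}\in K$ by the Cartan decomposition. Hence $\kappa_2\in K\cap z^{-1}Kz$. By Lemma \ref{stabilizer} we can write $\kappa_2=\bar uq$ with $\bar u\in U\cap\bar N$ and $q=\mu_2n\in K\cap P$. Now
$$
\kappa_1=(z'\bar uz'^{-1})\,(z'\mu_2z^{-1})\,(znz^{-1}).
$$
The last factor lies in $U$. So the product $\bar q$ of the first two lies in $K\cap\bar P$, and its image in $M$ is $\mu_1=z'\mu_2z^{-1}$. We have $k_1'U=\bar qk_1U$ and $k_2'U=qk_2U$. Therefore \eqref{transform} gives
$$
\varphi_{k_1',k_2'}(z')=\varphi_{k_1,k_2}(\mu_1^{-1}z'\mu_2)=\varphi_{k_1,k_2}(z),
$$
as required.

The function $f$ is $U$-bi-invariant, and it lies in $\cI_J$ by (ii). Let $m$ be $R$-deep and write $m=\mu_1^{-1}z\mu_2$ with $\mu_i\in K_M$ and $z\in Z^+$. If $z\in\Sigma$, then by \eqref{transform}
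$$
f(k_1^{-1}mk_2)=\varphi_{\mu_1k_1,\mu_2k_2}(z)=\varphi_{k_1,k_2}(m).
$$
If $z\notin\Sigma$, then $m\notin\Omega A$ and both outer terms are zero. So $\Theta(f)$ and $\Psi$ agree on $K\times K$, and hence everywhere.
\end{proof}

\section{The injective dimension of $\cC^\infty(G,k)$}

\subsection{Germs along the center}

We keep $M=M_J$. Consider the monoid
$$
L^+=\{\lambda\in L:\ell_\beta(\lambda)\geq0\ \text{ for all }\beta\in\Delta\setminus J\},
$$
and choose $\lambda_0\in L$ with $\ell_\beta(\lambda_0)>0$ for all such $\beta$. Let $\cE$ be the quotient of the space $\Fun(L,k)$ of all functions $L\rightarrow k$ by the subspace of functions vanishing on some $\lambda_0^jL^+$. It is a $k[L]$-module under translation.

\begin{lemma}\label{lattice}
$\cE$ is an injective cogenerator in the category of $k[L]$-modules.
\end{lemma}

\begin{proof}
By Gordan's lemma $k[L^+]$ is noetherian, and $k[L]=k[L^+][\lambda_0^{-1}]$. As a $k[L^+]$-module,
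$$
\cE=\varinjlim_j\Fun(\lambda_0^jL^+,k),
$$
with restrictions as transition maps. Each term is isomorphic to the injective module $\Hom_k(k[L^+],k)$. So $\cE$ is injective over $k[L^+]$. A $k[L^+]$-linear map between $k[L]$-modules is $k[L]$-linear, and hence $\cE$ is injective over $k[L]$.

It remains to embed every simple module in $\cE$. A simple module is a quotient field $k'$ of $k[L]$, and it is finite over $k$. The image of $k[L^+]$ in $k'$ is then a field, so it is all of $k'$. Thus each $\lambda_0^jL^+$ spans $k'$. For any nonzero $k$-linear form $t$ on $k'$, the map sending $x$ to the class of $\lambda\mapsto t(\lambda x)$ is therefore an embedding $k'\hookrightarrow\cE$.
\end{proof}

\begin{proposition}\label{germdim}
For any $k$-vector space $E$, the representation $E\otimes_k\cG_J$ of $M$, acting by right translations, has injective dimension at most $|J|$. For $J=\emptyset$ the representation $\cG_\emptyset$ is an injective cogenerator of $\Mod_k(Z)$.
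\end{proposition}

\begin{proof}
Decomposing functions along the finitely many cosets of $M'=M^1\times L$ gives $\cG_J=\Ind_{M'}^M(\cG')$, where $\cG'$ consists of the germs of functions supported on $M'$.

Consider a function in $\cC^\infty(M,k)$ which is supported on $M'$ and has compact support modulo $A$. It is a finite sum $\sum_i\varphi_i\otimes e_i$, where the $\varphi_i$ are the characteristic functions of disjoint nonempty compact open subsets of $M^1$ and $e_i\in\Fun(L,k)$. All such sums occur. By (i), the germ of the sum vanishes if and only if all $e_i$ vanish in $\cE$. Therefore
$$
E\otimes_k\cG'\simeq\cC_c^\infty(M^1,k)\otimes_k(E\otimes_k\cE)
$$
as representations of $M^1\times L$, where the subscript $c$ indicates compact support.

Let $H\subset M^1$ be a compact open subgroup. Over $H$ the space $\cC_c^\infty(M^1,k)$ is a direct sum of copies of $\cC^\infty(H,k)$. So over $H\times L$ we get
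$$
E\otimes_k\cG'\simeq\Ind_L^{H\times L}(\cE'),
$$
with $\cE'$ a direct sum of copies of $\cE$. Since $k[L]$ is noetherian, $\cE'$ is injective by Lemma \ref{lattice}. Hence $E\otimes_k\cG'$ is injective over $H\times L$. By Lemma \ref{building} it has injective dimension at most $|J|$ over $M'$. The functor $\Ind_{M'}^M$ is exact and preserves injective objects, so the first claim follows.

If $J=\emptyset$ then $M^1$ is compact, and the above shows that $\cG_\emptyset\simeq\Ind_L^Z(\cE)$. Thus $\Hom_Z(-,\cG_\emptyset)=\Hom_L(-,\cE)$, and Lemma \ref{lattice} gives the second claim.
\end{proof}

\begin{corollary}\label{piecedim}
Under right translations, $\cC_J$ has injective dimension at most $\dim N_J+|J|$ in $\Mod_k(G)$.
\end{corollary}

\begin{proof}
Let $E$ be the space of locally constant $k$-valued functions on the profinite set $\bar P_J\backslash G$. Choose a continuous section of $G\rightarrow\bar P_J\backslash G$. By Proposition \ref{induced}, restricting the first variable to this section identifies $\cC_J$ with $\Ind_{P_J}^G(E\otimes_k\cG_J)$, as a representation of the second factor.

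Apply the spectral sequence (D) to $W=E\otimes_k\cG_J$ and an arbitrary $V$. The term $E_2^{a,j}$ vanishes for $j>\dim N_J$. By Proposition \ref{germdim} it also vanishes for $a>|J|$.
\end{proof}

\subsection{The proofs of Theorems \ref{intromain} and \ref{introdim}}

By Lemma \ref{graded}, Corollary \ref{piecedim} and \eqref{count}, the representation $\cC$ has a finite filtration whose graded pieces have injective dimension at most $i_0$. Hence
\begin{equation}\label{vanish}
\Ext_G^i(V,\cC)=0\qquad\text{for all }i>i_0\text{ and all }V\text{ in }\Mod_k(G).
\end{equation}
Together with Proposition \ref{represent} this proves Theorem \ref{intromain}. The same proposition and (C) give $\Ext_G^{i_0}(\ind_{K_m}^G(k),\cC)\neq0$, which completes the proof of Theorem \ref{introdim}. \qed

\medskip

We record three consequences.

\begin{corollary}
An admissible representation of type $FP_r$ has Gelfand--Kirillov dimension at most $i_0$.
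\end{corollary}

\begin{proof}
By \cite[Sect.~3]{Koh} this dimension is the largest $i$ with $S^i(V)\neq 0$.
\end{proof}

\begin{corollary}\label{surjective}
Let $V'\subset V$ be two representations of type $FP_r$. Then $S^{i_0}(V)\rightarrow S^{i_0}(V')$ is surjective, and $S^i(V/V')=0$ for all $i>i_0$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition \ref{represent} and from \eqref{vanish} applied to $V/V'$. The second then follows from the long exact sequence for $S^*$ and Theorem \ref{intromain}.
\end{proof}

For example, let $\tau$ be a finite-dimensional smooth representation of a compact open subgroup $U$. Then every injective Hecke operator on $\ind_U^G(\tau)$ acts surjectively on $S^{i_0}(\ind_U^G(\tau))$. Likewise, the universal supersingular modules of $\mathrm{GL}_2(\F)$ have no smooth duals above degree $[\F:\Q_p]$. For $\F=\Q_p$ the latter is due to Kohlhaase.

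The third consequence concerns the derived category $D(G)$ of $\Mod_k(G)$. It needs no finiteness of the individual cohomology groups.

\begin{corollary}
Let $V^\bullet$ be a compact object of $D(G)$ with $h^j(V^\bullet)=0$ for $j<0$. Then $R\underline{\Hom}(V^\bullet,k)$ has no cohomology in degrees $>i_0$.
\end{corollary}

\begin{proof}
The compact objects form the thick subcategory generated by $\ind_U^G(k)$, for a torsionfree open pro-$p$ subgroup $U$ (see \cite[Rk.~10]{Sch}). In particular they are bounded. For bounded complexes, Frobenius reciprocity and (B) give natural maps
$$
\underline{\Hom}^\bullet(V^\bullet,I^\bullet)\longrightarrow\Hom^\bullet_G(V^\bullet,\underline{\Ind}(I^\bullet))\longrightarrow R\Hom_G(V^\bullet,\cC).
$$
By the proof of Proposition \ref{represent} the composite is a quasi-isomorphism for $\ind_U^G(k)$, and hence for all compact objects. Now apply \eqref{vanish} to each $h^j(V^\bullet)$.
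\end{proof}

\section{The duals in the highest degrees}

\subsection{A spectral sequence}

So far the action by left translations has played no role in the estimates. We now keep track of it.

\begin{lemma}\label{commute}
Let $V$ be of type $FP_r$, let $Q\subset G$ be a parabolic subgroup, and let $W$ be in $\Mod_k(Q\times G)$. Then $\Ext^i_G(V,W)$ is a smooth $Q$-representation, and
$$
\Ext^i_G\big(V,\Ind_{Q\times G}^{G\times G}(W)\big)\simeq\Ind_Q^G\Ext^i_G(V,W).
$$
\end{lemma}

\begin{proof}
Let $I$ be injective in $\Mod_k(Q\times G)$ and let $U\subset Q$ be a compact open subgroup. The functor
$$
\Hom_G(-,I^U)=\Hom_{Q\times G}(\ind_U^Q(k)\boxtimes-,I)
$$
is exact. So $I=\bigcup_UI^U$ is a directed union of injective $G$-representations.

By Lemma \ref{acyclic}, an injective resolution $W\rightarrow I^\bullet$ in $\Mod_k(Q\times G)$ therefore computes $\Ext_G^*(V,W)$. Its induction to $G\times G$ is again an injective resolution, and it computes the left-hand side for the same reason. Since $V$ is finitely generated, $\Hom_G(V,I^\bullet)$ is a complex of smooth $Q$-representations and
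$$
\Hom_G\big(V,\Ind_{Q\times G}^{G\times G}(I^\bullet)\big)=\Ind_Q^G\Hom_G(V,I^\bullet).
$$
Now take cohomology, using that $\Ind_Q^G$ is exact.
\end{proof}

\begin{theorem}\label{spectral}
For $V$ of type $FP_r$ there is a natural spectral sequence of smooth $G$-representations
$$
E_1^{a,b}=\bigoplus_{|J|=a}\Ind_{\bar P_J}^G\Ext_G^{a+b}\big(V,\Ind_{P_J}^G(\cG_J)\big)\Longrightarrow S^{a+b}(V).
$$
The summand indexed by $J$ vanishes for $b>\dim N_J$.
\end{theorem}

\begin{proof}
Apply $\Ext_G^*(V,-)$ to the finite filtration $\Fil^\bullet$ of $\cC$. Proposition \ref{represent} identifies the abutment. Lemma \ref{graded}, Proposition \ref{induced} and Lemma \ref{commute} identify the first page. The vanishing is Corollary \ref{piecedim}.
\end{proof}

\begin{remark}
By the adjunction in (D), the summand indexed by $J$ depends only on the derived Jacquet module $\mathrm{L}(N_J,V)$. The summand $J=\Delta$ lives in total degrees $\leq r$. So for $i>r$ the representation $S^i(V)$ has a finite filtration by subquotients of representations induced from proper parabolic subgroups.
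\end{remark}

\subsection{The proof of Theorem \ref{introtop}}

By Lemma \ref{graded}, Corollary \ref{piecedim} and \eqref{count}, the representation $\Fil^1$ has injective dimension at most $i_0-c+1$. For $i\geq i_0-c+2$ the projection $\cC\rightarrow\cC/\Fil^1=\cC_\emptyset$ therefore induces an isomorphism on $\Ext^i_G(V,-)$. As in the proof of Theorem \ref{spectral} we obtain
\begin{equation}\label{top}
S^i(V)\simeq\Ind_{\bar P_{\min}}^G\Ext^i_G\big(V,\Ind_{P_{\min}}^G(\cG_\emptyset)\big).
\end{equation}
By Proposition \ref{germdim} the $Z$-representation $\cG_\emptyset$ is injective. So the spectral sequence (D) collapses to isomorphisms
$$
\Ext^i_G\big(V,\Ind_{P_{\min}}^G(\cG_\emptyset)\big)\simeq\Hom_Z\big(H_i(N_{\min},V),\cG_\emptyset\big).
$$
By functoriality they respect the action of $Z$ by left translations. The last assertion of the theorem holds because $\cG_\emptyset$ is a cogenerator. \qed

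\medskip

We end by returning to derived smooth induction. For $m\geq1$ let $K_m$ be the $m$-th principal congruence subgroup of $K$, as in \cite{SS2}. It is normal in $K$ and has an Iwahori factorization. Put $Z_m=K_m\cap Z$ and $N_m=K_m\cap N_{\min}$.

\begin{corollary}\label{explicit}
Suppose $r>0$. For $i\geq i_0-c+2$ there is an isomorphism of $G$-representations
$$
R^i\Ind_{K_m}^G(k)\simeq\bigoplus_{P_{\min}\backslash G/K_m}\Ind_{\bar P_{\min}}^G\Big(\big(H^i(N_m,k)\otimes_k\cG_\emptyset\big)^{Z_m}\Big).
$$
Here $Z_m$ acts by conjugation on $N_m$ and by right translations on $\cG_\emptyset$, while $\bar P_{\min}$ acts through left translations on $\cG_\emptyset$.
\end{corollary}

\begin{proof}
By (C) and \eqref{top}, the left-hand side is induced from $H^i(K_m,\Ind_{P_{\min}}^G(\cG_\emptyset))$. The finitely many double cosets $P_{\min}\backslash G/K_m$ have representatives in $K$, and these normalize $K_m$. By the Mackey decomposition and Shapiro's lemma, each double coset contributes one copy of $H^i(Z_m\ltimes N_m,\cG_\emptyset)$. The $Z_m$-representation
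$$
H^j(N_m,\cG_\emptyset)=H^j(N_m,k)\otimes_k\cG_\emptyset
$$
is injective, being the tensor product of a finite-dimensional representation and an injective one. So the Hochschild--Serre spectral sequence collapses, which gives the formula.
\end{proof}

\end{document}
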